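\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PCC}{\mathrm{PCC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Generic Birkhoff Spectra via Digit Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega=\{0,1\}^\NN$, and for $f\in C(\Omega)$ let $S_f(\alpha)$ be the Hausdorff dimension of the set where the Birkhoff averages of $f$ under the shift tend to $\alpha$. Buczolich, Maga and Moore proved that for the generic $f$ the spectrum $S_f$ is continuous on $\RR$ and has infinite one-sided derivatives at both ends of its support. We give a short proof which uses no metric entropy, pressure or maximizing measures. Addition modulo $2$ reduces the two assertions to the limits $H(\delta)\to0$ and $H(\delta)/\delta\to\infty$ as $\delta\to0$, where $H(\delta)$ is the dimension of the set of sequences whose $1$s have density $\delta$. We also give short proofs that discontinuous spectra occur densely and that a continuous spectrum can have finite endpoint derivatives.
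\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\sigma$ be the shift on $\Omega=\{0,1\}^\NN$, and let $C(\Omega)$ be the space of real continuous functions with the supremum norm. For $f\in C(\Omega)$ and $\alpha\in\RR$ put
\[
A_Nf=\frac1N\sum_{n=0}^{N-1}f\circ\sigma^n,\qquad
E_f(\alpha)=\Big\{\omega\in\Omega:\lim_{N\to\infty}A_Nf(\omega)=\alpha\Big\}.
\]
The \emph{Birkhoff spectrum} of $f$ is $S_f(\alpha)=\dim_HE_f(\alpha)$, with $\dim_H\emptyset=0$. Let $L_f=[\alpha^*_{f,\min},\alpha^*_{f,\max}]$ be the smallest closed interval containing all $\alpha$ with $E_f(\alpha)\ne\emptyset$. A.-H. Fan, D.-J. Feng and J. Wu \cite{FFW} showed that $S_f$ is concave and continuous on $L_f$. This leaves open whether it drops to zero at the endpoints of $L_f$, and how steeply.

A property is \emph{generic} if it holds on a countable intersection of dense open sets. Continuity of the spectrum for generic H\"older functions is due to J. Schmeling \cite{Sch}. For generic continuous functions both endpoint questions were answered by Z. Buczolich, B. Maga and R. Moore \cite{BMM}. Their proof goes through maximizing cycles in a weighted graph, a theorem on the dependence of $S_f$ on $f$, and a long construction of a dense set of functions with discontinuous spectrum.

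The shortest route that we can assemble from the literature uses the variational formula of \cite{FFW}, which expresses $S_f$ through metric entropy. As noted in \cite{BMM}, generic continuity then follows from the theorem that the maximizing measures of a generic function have zero entropy. This was proved by J. Br\'emont \cite{Bre} and I. D. Morris \cite{Mor10}, using convex analysis on the set of invariant measures, density of periodic measures and semicontinuity of entropy. Later C. E. Hedges \cite{Hed} showed that a generic potential has no freezing phase transition, by combining Morris's theorem with R. Bowen's results on equilibrium states \cite{Bow}. After a Legendre transform this gives the infinite derivatives.

The aim of this paper is to replace all of these steps by two direct estimates on sequences of digits.

\subsection{Summary of the results, organization of the paper}
We prove the following result, which is \cite[Theorems 4.2.1 and 5.1.1]{BMM}.

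\begin{maintheorem}
A generic $f\in C(\Omega)$ has a spectrum which is continuous on $\RR$, and whose one-sided derivatives satisfy
\[
\partial^+S_f(\alpha^*_{f,\min})=+\infty,\qquad
\partial^-S_f(\alpha^*_{f,\max})=-\infty .
\]
\end{maintheorem}

Both halves of the proof start from a point $z$ of period $p$ whose average is nearly maximal, and both use coordinatewise addition modulo $2$, written $\oplus$. For continuity, we subtract from $f$ a small multiple of $|\omega_1-\omega_{p+1}|$. If $\omega$ has maximal average for the new function, then the $1$s of $\omega\oplus\sigma^p\omega$ have upper density at most $\delta$, so such $\omega$ form a set of dimension at most $H(\delta)$. For the derivative, we replace $z$ by $z\oplus x$, where $x$ is random with $1$s of density $\delta$. If $f$ depends on finitely many digits, this lowers the average by $O(\delta)$ and produces dimension $H(\delta)$. Each estimate holds on a whole ball of $C(\Omega)$, so no semicontinuity argument is needed.

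Section \ref{sec:prel} fixes notation and states the concavity theorem of \cite{FFW}. Apart from textbook facts (Baire's theorem, the ergodic theorem for Bernoulli measures, basic properties of Hausdorff dimension), it is the only result that we use without proof. Section \ref{sec:tools} proves two classical lemmas. The Main Theorem is proved in Section \ref{sec:generic}, as Theorems \ref{thm:cont} and \ref{thm:der}.

Section \ref{sec:nongeneric} is not needed for the Main Theorem. It gives short proofs of the two results of \cite{BMM} which show that each conclusion can fail for particular functions.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and terminology}
We write $\omega|N=\omega_1\ldots\omega_N$, and $[W]$ is the cylinder of sequences beginning with the word $W$. The metric on $\Omega$ is $d(\omega,\omega')=\sum_n2^{-n}|\omega_n-\omega_n'|$. Cylinders of length $N$ have diameter $2^{-N}$, and sequences which first differ at place $n$ are at distance between $2^{-n}$ and $2^{1-n}$. Hence Hausdorff dimension can be computed from covers by cylinders. For the same reason, a map $\Omega\to\Omega$ is Lipschitz if, for every $N$, the first $N$ digits of the argument determine the first $N$ digits of the value. Each translation $x\mapsto z\oplus x$ is an isometry, and $\sigma(z\oplus x)=\sigma z\oplus\sigma x$.

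The open ball of radius $\eps$ about $f\in C(\Omega)$ is $B(f,\eps)$. As in \cite{BMM}, $\PCC^k(\Omega)$ is the set of functions which depend only on $\omega|k$. The union $\PCC(\Omega)$ of these sets is dense in $C(\Omega)$.

If $\sigma^pz=z$, we put $Af(z)=A_pf(z)=\lim_NA_Nf(z)$. We abbreviate $\alpha^*_{f,\max}$ to $\alpha_f^*$. Since $S_{-f}(\alpha)=S_f(-\alpha)$ and $f\mapsto-f$ is a homeomorphism of $C(\Omega)$, generic statements need only be proved at this right endpoint.

For $0<\delta\le1/2$ let $\lambda_\delta$ be the Bernoulli measure under which the digits are independent and equal to $1$ with probability $\delta$. It is ergodic for every $\sigma^p$, $p\geq1$. Put
\[
H(\delta)=-\delta\log_2\delta-(1-\delta)\log_2(1-\delta).
\]
Then $H(\delta)\to0$ and $H(\delta)/\delta\to\infty$ as $\delta\to0$.

\subsection{Concavity of the spectrum}
We need only the following qualitative part of \cite[Theorem A]{FFW}.

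\begin{theorem}[Fan, Feng and Wu]\label{thm:FFW}
For every $f\in C(\Omega)$, the restriction of $S_f$ to the interval $L_f$ is concave and upper semicontinuous, and therefore continuous.
\end{theorem}

None of the four lemmas below depends on this theorem.

\section{Tools}\label{sec:tools}

\subsection{Digit frequencies}
The first lemma goes back to Besicovitch \cite{Bes} and Eggleston \cite{Egg}. We include the standard proof, which follows Billingsley \cite{Bil}.

\begin{lemma}\label{lem:digits}
Let $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] The set $D_\delta=\{x\in\Omega:\limsup_N(x_1+\dots+x_N)/N\le\delta\}$ has dimension at most $H(\delta)$.
\item[(b)] Every Borel set $E$ with $\lambda_\delta(E)=1$ has dimension at least $H(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is the proportion of $1$s in $x|N$, then
\[
-\tfrac1N\log_2\lambda_\delta([x|N])=H(\delta)+(a-\delta)\log_2\tfrac{1-\delta}{\delta}.
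\]

(a) Let $t>s>H(\delta)$. Each $x\in D_\delta$ satisfies $\lambda_\delta([x|N])\ge2^{-sN}$ for all large $N$, and at most $2^{sN}$ cylinders of length $N$ have so large a measure. Since $\sum_{N\ge M}2^{sN}2^{-tN}\to0$ as $M\to\infty$, we get $\dim_HD_\delta\le t$.

(b) Let $0<s<H(\delta)$. By the law of large numbers there are $M$ and a set $E'\subset E$ of measure at least $1/2$ such that $\lambda_\delta([x|N])\le2^{-sN}$ for $x\in E'$ and $N\ge M$. So every cover of $E'$ by cylinders $C_i$ of length at least $M$ has $\sum_i(\diam C_i)^s\ge1/2$, and $\dim_HE\ge s$.
\end{proof}

\subsection{Periodic points}
The second lemma is the usual closing argument for the full shift.

\begin{lemma}\label{lem:per}
For every $f\in C(\Omega)$,
\[
\alpha_f^*=\sup_{z\text{ periodic}}Af(z)=\limsup_{N\to\infty}\,\max_{\omega\in\Omega}A_Nf(\omega).
\]
\end{lemma}

\begin{proof}
By its definition, $\alpha_f^*$ is at least the second quantity and at most the third. Let $v_j$ be the largest oscillation of $f$ on a cylinder of length $j$, so that $v_j\to0$. Given $\omega$ and $N$, let $z$ be the periodic repetition of $\omega|N$. Then $A_Nf(\omega)\le Af(z)+(v_1+\dots+v_N)/N$. Hence the third quantity is at most the second.
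\end{proof}

\section{The generic spectrum at the endpoints of its support}\label{sec:generic}

\subsection{The generic spectrum is continuous}

\begin{theorem}\label{thm:cont}
The spectrum of a generic $f\in C(\Omega)$ vanishes at both endpoints of $L_f$ and is continuous on $\RR$.
\end{theorem}

We penalize departures from a periodic orbit, as is done in \cite{Mor08} and \cite[\S4.2]{BMM}. There the penalty is based on the distance to the orbit. Ours compares just two digits, and this makes the dimension bound immediate and independent of the period.

\begin{lemma}\label{lem:upper}
Let $f\in C(\Omega)$, $\eps>0$ and $0<\delta\le1/2$. Then $B(f,2\eps)$ contains a ball in which every $g$ satisfies $S_g(\alpha_g^*)\le H(\delta)$.
\end{lemma}

\begin{proof}
Put $\eta=\eps\delta/3$. By Lemma \ref{lem:per} there is a point $z$, of period $p$ say, with $Af(z)>\alpha_f^*-\eta$. Let
\[
u(\omega)=|\omega_1-\omega_{p+1}|,
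\]
and take any $g\in B(f-\eps u,\eta)\subset B(f,2\eps)$. Since $u$ vanishes on the orbit of $z$, we have $\alpha_g^*\ge Ag(z)>\alpha_f^*-2\eta$.

Let $\omega\in E_g(\alpha_g^*)$. Averaging the inequality $\eps u\le f-g+\eta$ along the orbit of $\omega$ and using Lemma \ref{lem:per}, we obtain
\[
\eps\limsup_{N\to\infty}A_Nu(\omega)\le\alpha_f^*-\alpha_g^*+\eta<3\eta=\eps\delta .
\]
Now $A_Nu(\omega)$ is the proportion of $1$s among the first $N$ digits of $x=\omega\oplus\sigma^p\omega$. Thus $x\in D_\delta$. For each of the $2^p$ choices of $\omega|p$, the recursion $\omega_{n+p}=\omega_n\oplus x_n$ gives $\omega$ as a Lipschitz function of $x$. So $E_g(\alpha_g^*)$ is covered by finitely many Lipschitz images of $D_\delta$, and Lemma \ref{lem:digits}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
By Lemma \ref{lem:upper}, for each integer $n\ge2$ the inequality $S_f(\alpha_f^*)\le H(1/n)$ holds on a dense open set. As $H(1/n)\to0$, the generic $f$ has $S_f(\alpha_f^*)=0$, and by symmetry $S_f(\alpha^*_{f,\min})=0$. Since $S_f$ is continuous on $L_f$ by Theorem \ref{thm:FFW} and is zero elsewhere, it is then continuous on $\RR$.
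\end{proof}

\subsection{The generic spectrum has infinite one-sided derivatives}

\begin{theorem}\label{thm:der}
A generic $f\in C(\Omega)$ has a nondegenerate interval $L_f$ and satisfies $\partial^+S_f(\alpha^*_{f,\min})=+\infty$ and $\partial^-S_f(\alpha^*_{f,\max})=-\infty$.
\end{theorem}

Condition \eqref{eq:steep} below is the Legendre dual of the open condition on the pressure used by Hedges \cite{Hed}, and we combine it with Theorem \ref{thm:cont} just as he combines his condition with Morris's theorem. We verify it by a comparison familiar from statistical mechanics: defects of density $\delta$ cost $O(\delta)$ and gain $H(\delta)$.

\begin{lemma}\label{lem:lower}
Let $f\in\PCC^k(\Omega)$ and $\nu>0$. There is $\delta>0$ such that every $g\in B(f,\delta)$ satisfies
\begin{equation}\label{eq:steep}
S_g(\alpha)>\nu(\alpha_g^*-\alpha)\quad\text{for some }\alpha\in L_g .
\end{equation}
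\end{lemma}

\begin{proof}
Put $C=2k\norm f+3$ and choose $\delta\in(0,1/2]$ with $H(\delta)>\nu C\delta$. Let $g\in B(f,\delta)$. By Lemma \ref{lem:per} there is a point $z$, of period $p$ say, with $Ag(z)>\alpha_g^*-\delta$. Put
\[
\varphi(x)=A_pg(z\oplus x),\qquad \alpha=\int\varphi\,d\lambda_\delta .
\]
By the ergodic theorem for $\sigma^p$, for $\lambda_\delta$-almost every $x$ we have
\[
A_{mp}\,g(z\oplus x)=\frac1m\sum_{j=0}^{m-1}\varphi(\sigma^{jp}x)\to\alpha
\quad\text{as }m\to\infty,
\]
and then $z\oplus x\in E_g(\alpha)$ because $g$ is bounded. So $E_g(\alpha)$ contains an isometric copy of a set of full measure. Hence $\alpha\in L_g$, and $S_g(\alpha)\ge H(\delta)$ by Lemma \ref{lem:digits}(b).

Next, $f(\sigma^n(z\oplus x))=f(\sigma^nz)$ unless one of $x_{n+1},\dots,x_{n+k}$ equals $1$, which has probability at most $k\delta$. Since $\norm{f-g}<\delta$, it follows that
\[
\int g(\sigma^n(z\oplus x))\,d\lambda_\delta(x)\ge g(\sigma^nz)-2k\norm f\delta-2\delta .
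\]
Averaging over $0\le n<p$ gives $\alpha>\alpha_g^*-C\delta$. Therefore
\[
S_g(\alpha)\ge H(\delta)>\nu C\delta>\nu(\alpha_g^*-\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
As $\PCC(\Omega)$ is dense, Lemma \ref{lem:lower} shows that for each $\nu\in\NN$ condition \eqref{eq:steep} holds on a dense open set. So the generic $g$ satisfies \eqref{eq:steep} for every $\nu\in\NN$, and it has $S_g(\alpha_g^*)=0$ by Theorem \ref{thm:cont}. For such $g$ the point $\alpha$ in \eqref{eq:steep} cannot be $\alpha_g^*$. Thus $L_g$ is nondegenerate, and concavity gives
\[
\partial^-S_g(\alpha_g^*)\le\frac{S_g(\alpha_g^*)-S_g(\alpha)}{\alpha_g^*-\alpha}<-\nu .
\]
Since $\nu$ is arbitrary, $\partial^-S_g(\alpha_g^*)=-\infty$. The left endpoint follows by symmetry.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
We may take $g=f$ in Lemma \ref{lem:lower}. So the last display also shows that every $\PCC$ function with continuous spectrum has infinite endpoint derivatives, which is \cite[Theorem 5.2.6]{BMM}. For the related absence of freezing under summable variations, see \cite[Theorem B]{CKQ}.
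\end{remark}

\section{Non-generic spectra}\label{sec:nongeneric}

\subsection{Discontinuous spectra occur densely}
The next result is \cite[Theorem 4.1.1]{BMM}. Density of continuous functions with maximizing measures of positive entropy was proved earlier by M. Shinoda \cite{Shi}.

\begin{theorem}\label{thm:disc}
The set of $g\in\PCC(\Omega)$ with $S_g(\alpha_g^*)>0$ is dense in $C(\Omega)$.
\end{theorem}

We pass from $f$ to $A_Nf$, a standard device in ergodic optimization (see \cite{Boc}), and cut off the largest values.

\begin{proof}
Let $f\in\PCC^k(\Omega)$ and $\eps>0$, and put $c=\alpha_f^*-\eps$. By Lemma \ref{lem:per} we can choose a periodic $z$ with $Af(z)>c$, and then a multiple $N$ of its period so large that
\[
\max A_Nf\le c+2\eps\quad\text{and}\quad Af(z)-2k\norm f/N>c .
\]
The function $g=f-\max(A_Nf-c,0)$ lies in $\PCC(\Omega)$, and $\norm{f-g}\le2\eps$. It differs from $h=\min(A_Nf,c)$ by $f-A_Nf$, whose Birkhoff sums are bounded by telescoping. Hence $E_g(\alpha)=E_h(\alpha)$ for all $\alpha$, and in particular $\alpha_g^*\le c$.

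Let $K$ be the set of sequences which agree with $z$ at all places not divisible by $N$. It consists of all concatenations of two words of length $N$, so $\dim_HK=1/N$. Let $\omega\in K$. Among any $N$ consecutive values of $j$, at most $k$ have $f(\sigma^j\omega)\ne f(\sigma^jz)$. Thus $A_Nf(\sigma^n\omega)\ge Af(z)-2k\norm f/N>c$ for all $n\geq 0$, and $h=c$ along the orbit of $\omega$. So $K\subset E_g(c)$, which gives $\alpha_g^*=c$ and $S_g(\alpha_g^*)\ge1/N$.
\end{proof}

\subsection{A continuous spectrum with finite endpoint derivatives}
Our last result is \cite[Theorem 5.2.1]{BMM}, together with the bound by a triangle noted after it. The function we use is of the type introduced by F. Hofbauer \cite{Hof}. General concave shapes have recently been realized as entropy spectra, by a less explicit method, in \cite{HLT}.

\begin{theorem}\label{thm:finite}
For every $s>1$ there is $f\in C(\Omega)$ with $\int f\,d\lambda_{1/2}=0$, $L_f=[-1,1]$ and
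\[
1-|\alpha|\le S_f(\alpha)\le s(1-|\alpha|)\quad\text{for }|\alpha|\le1 .
\]
In particular, $S_f$ is continuous on $\RR$, $\partial^+S_f(-1)\in[1,s]$ and $\partial^-S_f(1)\in[-s,-1]$.
\end{theorem}

\begin{proof}
Since $\sum_{r\ge1}2^{-sr}<1$, dominated convergence gives $\gamma\in(0,1)$ with
\[
q=\sum_{r\ge1}2^{-sr^\gamma}<1.
\]
Let $r(\omega)\in\NN\cup\{\infty\}$ be the length of the initial run of equal digits in $\omega$, and put
\[
f(\omega)=(2\omega_1-1)\big(1-r(\omega)^{\gamma-1}\big),\quad\text{where }\infty^{\gamma-1}=0 .
\]
Then $f$ is continuous, $|f|\le1$, and $f=\pm1$ at the two fixed points, so $L_f=[-1,1]$. Exchanging $0$s and $1$s changes the sign of $f$, so $\int f\,d\lambda_{1/2}=0$. The ergodic theorem and Lemma \ref{lem:digits}(b) give $S_f(0)=1$, and the lower bound follows by concavity.

For the upper bound fix $a>1-|\alpha|$. We may ignore the countably many eventually constant sequences. Let $\omega\in E_f(\alpha)$ have runs of lengths $r_1,r_2,\dots$, and put $N=r_1+\dots+r_m$. At each of the $r_i$ shifts of $\omega$ which start in the $i$th run we have $1-|f|\ge r_i^{\gamma-1}$. Hence, for all large $m$,
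\[
r_1^\gamma+\dots+r_m^\gamma\le N\big(1-|A_Nf(\omega)|\big)\le aN,
\]
and so
\[
\big(\diam[\omega|N]\big)^{sa}=2^{-saN}\le\prod_{i=1}^m2^{-sr_i^\gamma}.
\]
The cylinder $[\omega|N]$ is determined by $\omega_1,r_1,\dots,r_m$. For any $M$, the cylinders with $m\ge M$ which satisfy the last inequality cover the sequences in question. The $sa$-th powers of their diameters sum to at most $2\sum_{m\ge M}q^m$, which tends to $0$ as $M\to\infty$. Therefore $S_f(\alpha)\le sa$, and we let $a$ decrease to $1-|\alpha|$. The final assertions follow from the two bounds and Theorem \ref{thm:FFW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes} A. S. Besicovitch, \emph{On the sum of digits of real numbers represented in the dyadic system}, Math. Ann. \textbf{110} (1935), 321--330.

\bibitem{Bil} P. Billingsley, \emph{Ergodic Theory and Information}, Wiley, New York, 1965.

\bibitem{Boc} J. Bochi, \emph{Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proc. ICM 2018; arXiv:1712.01612.

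\bibitem{Bow} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem{Bre} J. Br\'emont, \emph{Entropy and maximizing measures of generic continuous functions}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 199--201.

\bibitem{BMM} Z. Buczolich, B. Maga and R. Moore, \emph{Generic Birkhoff spectra}, arXiv:1905.06001.

\bibitem{CKQ} J.-R. Chazottes, T. Kucherenko and A. Quas, \emph{Freezing phase transitions for lattice systems and higher-dimensional subshifts}, arXiv:2504.20881.

\bibitem{Egg} H. G. Eggleston, \emph{The fractional dimension of a set defined by decimal properties}, Quart. J. Math. Oxford Ser. \textbf{20} (1949), 31--36.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. (2) \textbf{64} (2001), 229--244.

\bibitem{Hed} C. E. Hedges, \emph{On the equivalence of equilibrium and freezing states in dynamical systems}, arXiv:2412.05639.

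\bibitem{Hof} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

\bibitem{HLT} X. Hou, W. Lin and X. Tian, \emph{Complete realization of multifractal entropy spectra and pressure functions}, arXiv:2605.20617.

\bibitem{Mor08} I. D. Morris, \emph{Maximizing measures of generic H\"older functions have zero entropy}, Nonlinearity \textbf{21} (2008), 993--1000.

\bibitem{Mor10} I. D. Morris, \emph{Ergodic optimization for generic continuous functions}, Discrete Contin. Dyn. Syst. \textbf{27} (2010), 383--388.

\bibitem{Sch} J. Schmeling, \emph{On the completeness of multifractal spectra}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1595--1616.

\bibitem{Shi} M. Shinoda, \emph{Ergodic maximizing measures of non-generic, yet dense continuous functions}, arXiv:1704.05616.

\end{thebibliography}

\end{document}
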